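\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\renewcommand\arraystretch{1.3}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\GIT}{M^{\mathrm{GIT}}}

\title{K-moduli of Fano 3-folds in the family \textnumero 3.4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all K-stable, K-polystable and K-semistable degenerations of smooth Fano 3-folds in the family \textnumero 3.4, and we describe their K-moduli space.
\end{abstract}

\subjclass[2020]{14J45, 14J10, 32Q20.}

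\maketitle

\tableofcontents

We work over $\mathbb{C}$. Fano varieties have Kawamata log terminal singularities.

\section{Introduction}
\label{section:intro}

Smooth Fano 3-folds in the families \textnumero 2.18 and \textnumero 3.4 are double covers of $\PP^1\times\PP^2$ and $\PP^1\times\FF_1$, respectively. Their general members are K-stable by \cite{Book}, and Cheltsov, Fujita, Kishimoto and Park \cite{CFKP} proved this for all smooth members. It remains to decide which singular members are K-stable, and to find all K-polystable limits.

For the family \textnumero 2.18, this was done by DeVleming, Ji, Kennedy-Hunt and Quek \cite{DJKQ}. K-moduli spaces of some other families are described in \cite{LiuXu,LiuZhao,EJP,CKSZ}. In this paper, we solve the problem for the family \textnumero 3.4, whose members have anticanonical degree $18$. Two kinds of 3-folds appear in the answer.

To describe the first kind, fix coordinates $([x_0:x_1],[y_0:y_1:z])$ on $\PP^1\times\PP^2$. Let $\FF_1\to\PP^2$ be the blow up of $p=[0:0:1]$, let $Y=\PP^1\times\FF_1$, and let $\psi\colon Y\to\PP^1$ be the morphism given by $[y_0:y_1]$. For a non-zero form $R$ of degree $(2,2)$, let
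$$
X_R\longrightarrow Y
$$
be the double cover branched over the pull back of $\{R=0\}$. The smooth 3-folds $X_R$ are exactly the smooth members of the family \textnumero 3.4.

Two forms are \emph{equivalent} if they differ by scaling and by a linear change of coordinates that fixes $p$. We call $R$ \emph{stable}, \emph{polystable} or \emph{semistable} if the point $(R,p)\in\PP^{17}\times\PP^2$ has this property for the group $\mathrm{SL}_2\times\mathrm{SL}_3$ and the line bundle $\OO(3,2)$. These conditions are made explicit in Lemmas~\ref{lemma:types} and \ref{lemma:polystable}. Let $\GIT$ be the corresponding quotient. We call $R$ \emph{special} if it is equivalent to
$$
R_{a,b}=(x_0z-x_1y_0)^2+x_1^2(y_1^2+ay_1z+bz^2)\quad\text{for some } (a,b)\ne(0,0).
$$
Special forms are stable, and they sweep out a rational curve $Z\subset\GIT$.

To describe the second kind, let $T$ be the scroll $\PP(\OO(2)^{\oplus 2}\oplus\OO(1)^{\oplus 3})$ over $\PP^1$, with tautological class $L$ and fiber $S$. Its Cox ring is generated by $y_0,y_1$ of class $S$, by $x_0,x_1$ of class $L-2S$, and by $u,v,w$ of class $L-S$. Let $\Delta(y_0,y_1,z)$ be a quartic form that is singular at $p'=[0:1:0]$. Choose a polynomial $G(x_0,x_1,y_0,y_1,u)$ of class $2L-2S$ such that $G(y_0,z,y_0,y_1,z^2)=\Delta$, and set
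$$
X_\Delta=\big\{x_0u=y_0x_1^2,\ vw=G\big\}\subset T.
$$
This 3-fold does not depend on the choice of $G$. We call $\Delta$ \emph{admissible} if
\begin{itemize}
\item the line $\{y_0=0\}$ meets $\{\Delta=0\}$ with multiplicity $2$ at $p'$ and at most $1$ at $p$,
\item the curve $\{\Delta=0\}$ has no points of multiplicity $4$.
\end{itemize}
Up to scaling and linear changes that fix $p$ and $p'$, admissible quartics are parametrized by a projective toric 7-fold $\mathfrak{D}$, see \eqref{equation:D}.

By a \emph{degeneration} we mean a Fano 3-fold, possibly smooth, that is the central fiber of a $\mathbb{Q}$-Gorenstein family over a smooth curve whose other fibers are smooth members of the family \textnumero 3.4.

\begin{maintheorem*}
The K-polystable degenerations are exactly the 3-folds $X_R$ with $R$ polystable and not special, and the 3-folds $X_\Delta$ with $\Delta$ admissible. Moreover, the following assertions hold.
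\begin{itemize}
\item[(i)] The 3-fold $X_R$ is K-stable (respectively, K-polystable, K-semistable) if and only if $R$ is stable (respectively, polystable, semistable) and not special.
\item[(ii)] The K-polystable degenerations form a normal $8$-dimensional connected component $M$ of the K-moduli space. The K-moduli stack is smooth over $M$.
\item[(iii)] The map $X_R\mapsto[R]$ extends to a birational morphism $\rho\colon M\to\GIT$, which is an isomorphism over $\GIT\setminus Z$. The preimage of $Z$ is a prime divisor. Its points are the 3-folds $X_\Delta$, and its normalization is $\mathfrak{D}$.
\end{itemize}
\end{maintheorem*}

All K-semistable degenerations are listed in Theorem~\ref{theorem:semistable}. The 3-folds $X_\Delta$ have a $\mathbb{G}_m$-action, so every K-stable degeneration is a double cover of $Y$. We also see how far the smoothness assumption in \cite{CFKP} can be relaxed.

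\begin{corollary*}
Suppose that $X_R$ has at most ordinary double points. Then $X_R$ is K-stable if and only if no fiber of $\psi$ is tangent to the branch surface along a ruling of this fiber. This always holds if $X_R$ has at most one singular point, and there are K-unstable 3-folds $X_R$ with exactly two ordinary double points.

Every singular point of a K-polystable degeneration is of type $cA_1$ or $cA_2$.
\end{corollary*}

The proof follows the moduli continuity method of \cite{MabuchiMukai,OSS,LiuXu}, and uses anticanonical K3 surfaces as Liu and Zhao do in \cite{LiuZhao}. We follow the pencil of quartic del Pezzo surfaces to the limit. This presents a crepant model of any K-semistable degeneration as a complete intersection in a scroll, in the same way as for trigonal and tetragonal curves \cite{Schreyer}. A linear formula for the Donaldson--Futaki invariant, of the kind found by Lu \cite{Lu} for complete intersections in $\PP^n$, then does most of the classification. For K-stability of double covers of scrolls, see \cite{ACDFKP}. Our divisor $\rho^{-1}(Z)$ is an analogue of the divisor of pointed nodal quartics found in \cite{DJKQ}. We estimate no $\delta$-invariants: from \cite{Book,CFKP} we only need one K-semistable smooth member.

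Section~\ref{section:GIT} treats the forms $R$ and $\Delta$. In Section~\ref{section:scrolls}, we embed K-semistable degenerations in $T$. In Section~\ref{section:moduli}, we prove Main Theorem and Corollary. Appendix~\ref{section:tables} contains two tables.

\section{Branch surfaces and plane quartics}
\label{section:GIT}

Assign weights $\xi_0,\xi_1,\eta_0,\eta_1,\zeta$ to $x_0,x_1,y_0,y_1,z$. Here and below, $\wt(f)$ is the smallest weight of a monomial of a polynomial $f$, and $\init(f)$ is the sum of the terms of this weight. The Hilbert--Mumford weight of $(R,p)$ is $3\mu$, where
\begin{equation}
\label{equation:mu}
\mu=\xi_0+\xi_1+\tfrac{4}{9}(\eta_0+\eta_1)+\tfrac{10}{9}\zeta-\wt(R).
\end{equation}
A point and a flag in $\PP^2$ are always fixed by a common maximal torus. Hence $R$ is semistable (stable) if and only if $\mu\geqslant 0$ ($\mu>0$) for all forms equivalent to $R$ and all weights that act non-trivially on $\PP^1\times\PP^2$.

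We write $R$ in the affine coordinates $x=x_1$, $y=y_1$, $z$ of the chart $x_0=y_0=1$. We say that $R$ has \emph{type} $k$ if some equivalent form contains none of the monomials in row $k$ of Table~\ref{table:types}. Types 9 and 10 imply type 2, and types 11 and 12 imply type 4.

\begin{lemma}
\label{lemma:types}
The form $R$ is stable if and only if it has none of the types $1,\ldots,8$. It is semistable if and only if it has none of the types $5,\ldots,12$.
\end{lemma}

\begin{proof}
The weights in Table~\ref{table:types} show that these conditions are necessary. Conversely, suppose that $\mu\leqslant 0$ for some non-trivial weights. We may assume that $\xi_0=\eta_0=0$, $\xi_1=\alpha\geqslant 0$, $\eta_1=2\sigma\geqslant 0$, and $\zeta=\sigma+9\tau$ with $\tau\in\{-1,0,1\}$. If $\mu<0$, a perturbation lets us assume that $\tau\ne 0$. Every monomial $x^iy^jz^k$ of $R$ satisfies
$$
\alpha(i-1)+\sigma(2j+k-2)+\tau(9k-10)\geqslant 0.
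$$

Let $\tau=0$. If $\sigma=0$, then $R$ has type 1. If $\sigma>0$, then $1,x,z,xz$ are absent. We get type 2 for $\alpha<\sigma$, type 3 for $\sigma\leqslant\alpha<2\sigma$, and type 4 for $\alpha\geqslant 2\sigma$.

Let $\tau=-1$. If $\alpha<8$, then $R$ has type 5. If $\alpha\geqslant 8$, then $z,z^2,xz^2$ are absent. If $yz$ is absent too, we get type 6. Otherwise $\sigma\geqslant\alpha-1\geqslant 7$, so $1,x,xz$ are absent, and we get type 7.

Let $\tau=1$. Then $1,x,y,z,xy,xz$ are absent. If $\alpha\leqslant\sigma$, then $x^2$ and $x^2z$ are absent, and we get type 9 for $\alpha<10$ and type 10 for $\alpha\geqslant 10$. If $\sigma<\alpha\leqslant 8$, we get type 8. If $\alpha>\max\{\sigma,8\}$, then $yz$, $z^2$ and one of $y^2$, $x^2$ are absent, and we get type 11 or 12.
\end{proof}

\begin{lemma}
\label{lemma:polystable}
The form $R$ is polystable and not stable if and only if it is equivalent to
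$$
xz^2+\lambda xy+\nu g,\qquad (\lambda,\nu)\ne(0,0),\qquad g\in\big\{y+x^2y,\ yz+x^2z,\ y^2+x^2\big\}.
$$
\end{lemma}

\begin{proof}
Such a form has one of the types $1,\ldots,4$ with $\mu=0$, so it is equivalent to its initial form. By Luna's criterion \cite{Luna}, polystability of the initial form can be checked on the centralizer of the one-parameter subgroup.

For type 1, the initial form is $x$ times the equation of a conic. By types 5 and 9, this conic misses $p$ and is smooth. This gives $xz^2+xy$.

For type 2, it is $f_1(x)z^2+f_2(x)y$ for binary quadratic forms $f_1$, $f_2$. It is polystable exactly when the binary form $f_1^5f_2^4$ is non-zero and polystable. This means that $f_1$ has distinct roots, and that $f_2\ne 0$ vanishes at both or at none of them. We get the first family.

For type 3, the possible monomials are $xz^2,xy,yz,x^2z$. For type 4, they are $xz^2,xy,y^2,x^2$. In both cases the centralizer is a torus. Its weights on these monomials are $(0,8)$, $(0,-10)$, $(-1,-m)$, $(1,-m)$, where $m=1$ or $m=10$. The origin is in the relative interior of the weight polytope exactly when the first monomial and some other one occur, and the last two occur together or not at all. We get the other two families.
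\end{proof}

\begin{lemma}
\label{lemma:special}
Special forms are stable.
\end{lemma}

\begin{proof}
Put $h=y_1^2+ay_1z+bz^2$. The coefficients of $R_{a,b}$ with respect to $x_0,x_1$ are the conics $z^2$, $-2y_0z$, $y_0^2+h$. They are linearly independent, which excludes type 1. For types 2 and 7, they would be proportional on a line through $p$. The first two force this line to be $\{y_0=0\}$, but $h$ is not a multiple of $z^2$.

The only fiber of $\{R_{a,b}=0\}\to\PP^1$ that is a double line is $\{z^2=0\}$. It misses $p$, which excludes type 4. The restriction of $R_{a,b}$ to $\PP^1\times p$ is $x_0^2+bx_1^2\ne 0$, which excludes type 5. For type 6, this restriction would be a square, and the conic over its root would be singular at $p$. This gives $a=b=0$.

For types 3 and 8, the surface contains a curve $\PP^1\times O$ and is singular at some point of it. There, the quadratic part has rank at most $1$ or is divisible by the equation of the fiber of $\psi$. In our case $O=[1:\pm\sqrt{-1}:0]$. The only singular point on $\PP^1\times O$ has $x_1=0$, and the quadratic part there is $z(z-2x)$. This excludes both types.
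\end{proof}

The class of $R_{a,b}$ only depends on $[a:b]\in\PP(1,2)$. It is not constant, since $x_0^2+bx_1^2$ is a square only for $b=0$. Thus $Z$ is a rational curve.

\begin{lemma}
\label{lemma:cA}
If $R$ is semistable and not special, then all singular points of $X_R$ are of type $cA_1$ or $cA_2$.
\end{lemma}

\begin{proof}
Let $P$ be a singular point of the branch surface in $Y$. First suppose that $P$ lies over $p$. We may assume that it is given by $x=y=1/z=0$. Then $z,z^2,xz^2$ are absent from $R$. By types 5 and 6, both $x^2z^2$ and $yz$ occur, so $P$ is an ordinary double point.

Otherwise, we may assume that $P=(0,0,0)$. If the assertion fails at $P$, then the quadratic part of $R$ is a square $\ell^2$, and either $\ell=0$ or $\ell$ divides the cubic part. After a change of coordinates, $\ell$ is one of $0$, $y$, $x$, $z$, $y-x$, $z-x$. The first five cases give types 12, 12, 11, 8, 7, respectively. In the last case
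$$
R=\big(z-x+x\ell'(y,z)\big)^2+x^2h(y,z)
$$
for a linear form $\ell'$ and a quadratic form $h$. A change of $x_0$ and $y_0$ removes $\ell'$. If $h$ does not contain $y^2$, then swapping $y_0$ and $y_1$ gives type 8. If $h$ is a multiple of $y^2$, then swapping $x_0$ and $x_1$ gives type 6. Hence $R$ is special.
\end{proof}

Now let $\Delta$ be a quartic that is singular at $p'$ and contains $y_1^2z^2$ with coefficient $1$. There is a unique translation $y_1\mapsto y_1+\epsilon y_0$, $z\mapsto z+\epsilon'y_0$ that removes the monomials $y_0y_1^2z$ and $y_0y_1z^2$. It depends polynomially on $\Delta$, and it brings $\Delta$ to the form
\begin{equation}
\label{equation:normal-form}
z^2(y_1^2+ay_1z+bz^2)+c_1y_0z^3+y_0^2(c_2y_1^2+c_3y_1z+c_4z^2)+y_0^3(c_5y_1+c_6z)+c_7y_0^4.
\end{equation}
A point of multiplicity $4$ cannot lie on $\{y_0=0\}$, so it can be translated to $[1:0:0]$. By uniqueness, such a point exists exactly when all $c_i$ vanish. Thus $\Delta$ is admissible if and only if $(a,b)\ne 0$ and $(c_1,\ldots,c_7)\ne 0$. The equivalence classes of admissible quartics are therefore the points of the geometric quotient
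\begin{equation}
\label{equation:D}
\mathfrak{D}=\big((\mathbb{A}^2\setminus 0)\times(\mathbb{A}^7\setminus 0)\big)/\mathbb{G}_m^2
\quad\text{with weights}\quad
\begin{pmatrix}
0&0&1&2&2&2&3&3&4\\
1&2&2&0&1&2&1&2&2
\end{pmatrix}.
\end{equation}
This is a projective toric variety. It maps to $\PP(1,2)$ with general fiber $\PP(1,2,2,2,3,3,4)$.

\section{K-semistable degenerations in the family \textnumero 3.4}
\label{section:scrolls}

We use the following general results, for which we refer to \cite{Xu}. K-semistability is open in $\mathbb{Q}$-Gorenstein families. K-semistable Fano 3-folds of degree $18$ form an algebraic stack with a projective good moduli space, whose points are the K-polystable ones. After a finite base change, a K-semistable family over a punctured curve can be completed by a K-semistable fiber. A K-polystable Fano variety is K-stable if and only if its automorphism group is finite.

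\begin{theorem}
\label{theorem:scroll}
Every K-semistable degeneration has canonical singularities, and is a complete intersection in $T$ of two divisors of classes $2L-3S$ and $2L-2S$.
\end{theorem}

Let us prove this theorem. Let $X$ be a K-semistable degeneration, let $\mathcal{X}$ be the total space of its smoothing, and let $X_t$ be a general fiber. We freely shrink the base and make finite base changes. Set $L=-K_X$.

The group $\mathrm{Pic}(X_t)$ is pulled back from $Y$, see \cite{IP}. In particular,
\begin{equation}
\label{equation:even}
\text{all triple intersection numbers on $X_t$ are even.}
\end{equation}
The fiber $S_t$ of the morphism $X_t\to\PP^1$ induced by $\psi$ is a primitive class with $K_{X_t}^2\cdot S_t=4$.

\subsection{The scroll}

The first lemma is contained in \cite[Theorem~1.1]{EJP}, which refines a result of \cite{LiuZhao}. We include a short proof based on \cite{Liu25}.

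\begin{lemma}
\label{lemma:Gorenstein}
The 3-fold $X$ has canonical Gorenstein singularities.
\end{lemma}

\begin{proof}
By \cite{Liu18}, the local volume of every point of $X$ is at least $\frac{27}{64}\cdot 18>\frac{15}{2}$. Suppose that $K_X$ has index $r\geqslant 2$ at some point. Local volumes are multiplied by the degree under quasi-\'etale covers \cite{XuZhuang}, so the index one cover has local volume greater than $\frac{15}{2}r$.

A canonical Gorenstein 3-fold singularity of local volume greater than $9$ is a hypersurface singularity \cite[Theorem~1.1]{Liu25}. If the quadratic part of a singular hypersurface has rank at most $3$, the weights $(3,3,3,2)$ bound its local volume by $\frac{125}{9}$, see \cite[Proposition~4.1]{Liu25}. Smooth points and ordinary double points have local volumes $27$ and $16$. Hence either the cover is smooth, or it is an ordinary double point and $r=2$. In the second case, the involution is free in codimension one and acts non-trivially on the canonical form. So it acts on $\mathbb{A}^4$ as $\mathrm{diag}(-1,-1,-1,1)$ and leaves the equation invariant.

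In both cases, every equivariant deformation of the cover has fixed points on nearby fibers. But the index one cover of $\mathcal{X}$ is such a deformation, and the action is free over the smooth fiber $X_t$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:very-ample}
The system $|L|$ embeds $X$ in $\PP^{11}$ as a projectively normal variety. A general curve section of $X$ is a smooth non-hyperelliptic canonical curve of genus $10$.
\end{lemma}

\begin{proof}
A general $D\in|L|$ is a K3 surface with Du Val singularities \cite{Reid}. Since $H^1(X,L)=0$, it is a limit of smooth surfaces $D_t\in|-K_{X_t}|$. By the Lefschetz theorem, $S_t|_{D_t}$ is primitive in $H^2(D_t,\mathbb{Z})$. Using a simultaneous resolution \cite{Artin}, we obtain a primitive divisor class $s$ on the minimal resolution of $D$ with $s^2=0$ and $L\cdot s=4$.

Suppose that this resolution has a divisor class $e$ with $e^2=0$ and $L\cdot e\in\{1,2\}$. By the Hodge index theorem, the Gram determinant of $L,e,s$ is non-negative:
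$$
(e\cdot s)\big(8L\cdot e-18\,e\cdot s\big)\geqslant 0.
$$
So $e\cdot s=0$. Then $s=2e$ or $s=4e$, which is impossible.

As no such class exists, $|L|_D|$ is free and its general member is not hyperelliptic \cite{SaintDonat}. The groups $H^1(X,kL)$ and $H^1(D,kL)$ vanish for all $k$. Thus Noether's theorem implies that the anticanonical ring of $X$ is generated in degree one. By Riemann--Roch, $h^0(L)=12$.
\end{proof}

For $d_1\geqslant\cdots\geqslant d_{n+1}\geqslant 0$, let $\FF(d)=\PP(\bigoplus\OO(d_i))$ be the scroll over $\PP^1$, with tautological class $L$ and fiber $S$. Its Cox ring is generated by $y_0,y_1$ of class $S$ and by $t_i$ of class $L-d_iS$. Thus $T=\FF(2,2,1,1,1)$.

\begin{lemma}
\label{lemma:scroll}
There is a 3-fold $\widetilde{X}\subset\FF(d)$ with canonical singularities and $-K_{\widetilde{X}}=L$ whose anticanonical model is $X$, and one of the following holds:
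\begin{itemize}
\item $n=3$, $\sum d_i=8$, and $\widetilde{X}=\{Q_1=0\}$ with $Q_1$ of class $3L-6S$;
\item $n=4$, $\sum d_i=7$, and $\widetilde{X}=\{Q_1=Q_2=0\}$ with $Q_j$ of class $2L-b_jS$, where $b_1\geqslant b_2$ and $b_1+b_2=5$.
\end{itemize}
A general fiber of $\widetilde{X}\to\PP^1$ is irreducible and spans $\PP^n$. If $n=4$, its image in $X$ is the restriction of a Weil divisor on $\mathcal{X}$.
\end{lemma}

\begin{proof}
After a base change, the surfaces $S_t$ give a Weil divisor $\mathcal{S}$ on $\mathcal{X}$. Over the local ring of the base, $H^0(\OO_{\mathcal{X}}(\mathcal{S}))$ is free of rank $2$. A section that vanishes along $X$ is divisible by the local parameter. So a basis of this module restricts to a pencil of Weil divisors of degree $4$ on $X$.

Let $n\leqslant 4$ be the degree of the mobile part of this pencil. It cuts out a free pencil of degree $n$ on a general curve section, so $n\geqslant 3$ by Lemma~\ref{lemma:very-ample}. For the same reason, it is not composed with a pencil of smaller degree, so its general member is irreducible. By Clifford's theorem and Riemann--Roch, the $n$ points on the curve span $\PP^{n-2}$. Hence a general member spans $\PP^n$.

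Let $\widetilde{X}\subset X\times\PP^1$ be the graph of the pencil, and let $\pi\colon\widetilde{X}\to\PP^1$ be the projection. Let $\mathcal{E}\subset\pi_*\OO(L)$ be the subsheaf generated by global sections. It has rank $n+1$ and $h^0(\mathcal{E})=12$, so its degree is $11-n$. This gives $\widetilde{X}\subset\PP(\mathcal{E})=\FF(d)$. If $n=3$, the class of the divisor $\widetilde{X}$ is determined by $L^3\cdot\widetilde{X}=18$.

Let $n=4$. A general hyperplane section of a general fiber is an irreducible quartic curve that spans $\PP^3$. It moves in a pencil on a K3 surface, so it is not rational. Hence it is an elliptic normal quartic. Then the fiber is linearly normal, the two quadrics lift, and the fiber is a complete intersection of two quadrics. Therefore the kernel of
$$
\mathrm{Sym}^2\mathcal{E}\longrightarrow\pi_*\OO(2L)
$$
is a subbundle $\OO(b_1)\oplus\OO(b_2)$, which gives $Q_1$ and $Q_2$. The image is globally generated of rank $13$. By projective normality, it has $h^0(X,2L)=50$ independent sections, so its degree is $37$. As $\mathrm{Sym}^2\mathcal{E}$ has degree $42$, we get $b_1+b_2=5$.

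The scheme $\{Q_1=Q_2=0\}$ is a complete intersection. It agrees with $\widetilde{X}$ over a general point of $\PP^1$, and its $L$-degree is $4\cdot 7-2\cdot 5=18$. So it has no components in fibers, and it equals $\widetilde{X}$.

In both cases, adjunction shows that $\omega_{\widetilde{X}}$ is the pull back of $\omega_X$. On the normalization of $\widetilde{X}$, a component of the conductor would have negative discrepancy over $X$. So $\widetilde{X}$ is normal by Lemma~\ref{lemma:Gorenstein}, and $\widetilde{X}\to X$ is crepant.
\end{proof}

\subsection{Donaldson--Futaki invariants}

In this subsection, $\widetilde{X}\subset\FF(d)$ is any complete intersection with canonical singularities of one of the two shapes in Lemma~\ref{lemma:scroll}. Assign integer weights $\omega_i$ to $t_i$ and $\eta_k$ to $y_k$, where $\eta_0=\eta_1=0$ if $n=3$. Put $q_j=\wt(Q_j)$ and
\begin{equation}
\label{equation:Phi}
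\Phi=\left\{\aligned
&\sum(54-3d_i)\omega_i-64q_1&&\text{if } n=3,\\
&\sum(54-4d_i)\omega_i-\sum(63-b_j)q_j+\kappa(\eta_0+\eta_1)&&\text{if } n=4,
\endaligned\right.
\end{equation}
where $2\kappa=63-4\sum d_i^2+\sum b_j^2$. From now on, weights that we do not mention are zero.

\begin{lemma}
\label{lemma:DF}
Suppose that the anticanonical model of $\widetilde{X}$ is K-semistable.
\begin{itemize}
\item[(i)] If $n=3$, or if $\init(Q_1)$ and $\init(Q_2)$ are coprime, or if $\init(Q_1)$ is irreducible, then $\Phi\geqslant 0$.
\item[(ii)] Suppose that $\FF(d)=T$, the initial forms are coprime, and $\Phi=0$. Then the scheme $\{\init(Q_1)=\init(Q_2)=0\}$ is a K-semistable Fano 3-fold. It is isomorphic to $\widetilde{X}$ if $\widetilde{X}$ is K-polystable.
\end{itemize}
\end{lemma}

\begin{proof}
If $\init(Q_1)$ is irreducible and divides $\init(Q_2)$, we can increase $q_2$ by subtracting a multiple of $Q_1$ from $Q_2$. This decreases $\Phi$, and the process stops. So we may assume that the initial forms define a complete intersection.

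The weights define an $\FF(d)$-bundle over $\PP^1$. Let $\Pi$ be the class of its fiber. Then $t_i$ and $y_k$ have classes $L-d_iS-\omega_i\Pi$ and $S-\eta_k\Pi$. The degeneration of $\widetilde{X}$ to its initial forms is a complete intersection $\mathcal{V}$ in this bundle, and the classes of its equations are those of $Q_j$ minus $q_j\Pi$.

Suppose that $\eta_0+\eta_1=0$. Then $S^2=\Pi^2=0$ and
$$
L^nS\Pi=1,\quad L^{n+1}S=\sum\omega_i,\quad L^{n+1}\Pi=\sum d_i,\quad L^{n+2}=\sum d_i\sum\omega_i+\sum d_i\omega_i.
$$
This gives
$$
L^4\cdot\mathcal{V}=\left\{\aligned
&\sum(18+3d_i)\omega_i-8q_1&&\text{if } n=3,\\
&\sum(18+4d_i)\omega_i-\sum(9+b_j)q_j&&\text{if } n=4.
\endaligned\right.
$$
By adjunction, $\mathcal{L}=-K_{\mathcal{V}/\PP^1}$ equals $L-(\sum\omega_i-\sum q_j)\Pi$. Hence $\mathcal{L}^4=-\Phi$. For arbitrary $\eta_k$, we replace $S$ by $S-\frac{\eta_0+\eta_1}{2}\Pi$, which produces the last term in \eqref{equation:Phi}.

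The normalization $\mathcal{V}^\nu$ is a compactified semiample test configuration. Its conductor $C$ lies in the central fiber, and its Donaldson--Futaki invariant is
$$
\frac{1}{18}\Big(K_{\mathcal{V}^\nu/\PP^1}\cdot\mathcal{L}^3+\frac{3}{4}\mathcal{L}^4\Big)=\frac{\Phi}{72}-\frac{C\cdot\mathcal{L}^3}{18}.
$$
This proves (i). In (ii), the divisor $\mathcal{L}$ is relatively ample, so $C=0$ and $\mathcal{V}$ is normal. A normal test configuration of a K-semistable Fano variety with vanishing invariant is special \cite{LiXu}, and its central fiber is K-semistable \cite[Lemma~3.1]{LWX}. It is a product if the variety is K-polystable.
\end{proof}

\subsection{Exclusion of the case $n=3$}

We return to our degeneration $X$. Suppose that $n=3$, and take $\omega_i=d_i$. Then $q_1\geqslant 6$, so
$$
0\leqslant\Phi\leqslant 48-3\sum d_i^2=-3\sum(d_i-2)^2.
$$
Thus $d=(2,2,2,2)$, and $X=\widetilde{X}$ has a Cartier divisor $S$ with $L^2\cdot S=3$. Since $H^2(X,\OO_X)=0$, this line bundle extends to nearby fibers. This contradicts \eqref{equation:even}.

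\subsection{Exclusion of the remaining scrolls}

Now $n=4$. As a general fiber of $\pi$ is irreducible and spans $\PP^4$, the quadric $Q_1$ has rank at least $3$ on it. This gives $2d_2\geqslant b_1$ and $d_1+d_3\geqslant b_1$. Hence $(b_1,b_2)$ is $(3,2)$ or $(4,1)$, and $d_2\geqslant 2$. Moreover $d_3>0$, since otherwise every fiber contains the plane $\{t_1=t_2=0\}$. Therefore one of the following holds:
\begin{itemize}
\item $d=(2,2,1,1,1)$ and $b_1=3$;
\item $d=(3,2,1,1,0)$ and $b_1=3$;
\item $(d,b_1)$ is one of the nine pairs in Table~\ref{table:scrolls}.
\end{itemize}
We must show that the first case holds.

Canonical singularities are preserved by small deformations, and the anticanonical models form a flat family by Kawamata--Viehweg vanishing. So, by openness of K-semistability, we may replace $(Q_1,Q_2)$ by a general member of any linear family that contains it when we seek a contradiction with Lemma~\ref{lemma:DF}.

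\begin{lemma}
\label{lemma:split}
Suppose that $d_5=0$, and that $t_5$ occurs in $Q_1$ and $Q_2$ only through a term $t_it_5$ of one equation $Q_j$. Then the anticanonical model of $\widetilde{X}$ is K-unstable.
\end{lemma}

\begin{proof}
We have $d_i=b_j$. After changing $t_5$, we may assume that no other term of $Q_j$ contains $t_i$. Take $\omega_i=1$ and $\omega_5=-1$. Then $\init(Q_j)=Q_j$ is irreducible and involves $t_5$, so it is coprime to the other initial form. As $q_1,q_2\geqslant 0$, we get $\Phi\leqslant-4b_j<0$.
\end{proof}

Consider general equations in the first five rows of Table~\ref{table:scrolls}. In rows 1--3, the variable $t_5$ cannot occur in $Q_1$. In rows 4 and 5, the variables $t_4,t_5$ enter $Q_1$ only through $t_1$ times a linear form with constant coefficients, so we may remove $t_5$. In all five rows, some $d_i$ equals $b_2$, so the coefficient of $t_5$ in $Q_2$ can be taken as the coordinate $t_i$. Now Lemma~\ref{lemma:split} applies.

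In the last four rows, we use the weights given in the table. For general $Q_1$, the form $\init(Q_1)$ is irreducible. Indeed, it is $Q_1$ in rows 6 and 7, and in suitable coordinates it is $t_1t_4+t_2t_5$ in row 8, and $t_1(y_0t_4+y_1t_5)+t_2t_3$ in row 9. Since $\Phi<0$, these rows are excluded too.

Finally, let $d=(3,2,1,1,0)$ and $b_1=3$. The terms that involve $t_5$ are
$$
Q_1=\alpha t_1t_5+\cdots,\qquad Q_2=\big(\beta t_2+l(y_0,y_1)t_1\big)t_5+\cdots,
$$
where $\alpha,\beta\in\mathbb{C}$ and $l$ is linear. Lemma~\ref{lemma:split} applies to a general pair with $\alpha=0$, so $\alpha\ne 0$. Subtracting a multiple of $Q_1$, we may assume that $l=0$. Then $\beta\ne 0$ by the same lemma.

It follows that $\widetilde{X}$ is smooth along the curve $\Gamma=\{t_1=t_2=t_3=t_4=0\}$, with normal bundle $\OO(-1)^{\oplus 2}$. The morphism $\widetilde{X}\to X$ contracts only $\Gamma$, and its image is an ordinary double point. At this point, $\mathcal{X}$ is smooth or has an isolated four-dimensional hypersurface singularity. So $\mathcal{X}$ is factorial there by Grothendieck's theorem \cite[Expos\'e~XI]{SGA2}. By the last assertion of Lemma~\ref{lemma:scroll}, the image of $S$ in $X$ is Cartier at this point. This contradicts $S\cdot\Gamma=1$, and Theorem~\ref{theorem:scroll} is proved.

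\section{K-polystable Fano 3-folds in the family \textnumero 3.4}
\label{section:moduli}

Let $V=H^0(T,2L-3S)\oplus H^0(T,2L-2S)$. Let $U\subset V$ be the open set of pairs $(Q_1,Q_2)$ that define a 3-fold $X$ with canonical singularities. Such an $X$ is a Fano 3-fold with $-K_X=L$. Let $U^K\subset U$ be the open set on which $X$ is K-semistable.

The divisor $\{x_0u=x_1v\}\subset\FF(2,2,1,1)$ is isomorphic to $Y$, via $(u,v)=(x_1z,x_0z)$. Hence
$$
X_R=\big\{x_0u=x_1v,\ w^2=\widetilde{R}(x_0,x_1,y_0,y_1,u,v)\big\}\subset T,
$$
where $\widetilde{R}$ turns into $R$ under this substitution. A general point of $V$ defines a smooth 3-fold of this form. In particular, $U^K\ne\varnothing$ by \cite{Book,CFKP}, and every member of $U$ is a degeneration. With $G$ as in Section~\ref{section:intro}, we also set
$$
X'_\Delta=\big\{x_0u=y_0x_1^2+x_1v,\ vw=G\big\}\subset T.
$$

\begin{theorem}
\label{theorem:semistable}
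The K-semistable degenerations are exactly the 3-folds $X_R$ with $R$ semistable and not special, and the 3-folds $X_\Delta$ and $X'_\Delta$ with $\Delta$ admissible.
\end{theorem}

We prove this together with Main Theorem.

\subsection{Complete intersections in $T$}

\begin{lemma}
\label{lemma:versal}
The family over $U$ is versal at every point. Every isomorphism between two of its members comes from a graded automorphism of the Cox ring of $T$. This automorphism matches their equations, up to scaling and adding a multiple of $Q_1$ to $Q_2$.
\end{lemma}

\begin{proof}
The sheaf $\OO_T(kL+mS)$ has no cohomology for $-4\leqslant k\leqslant-1$. It has no higher cohomology if $k\geqslant 0$ and $k+m\geqslant-1$. Let $D$ be one of $S$, $L-2S$, $L-S$, $2L-3S$, $2L-2S$. By the Koszul complex, $H^1(X,D)=0$, and $H^0(X,D)$ is the quotient of $H^0(T,D)$ by the multiples of $Q_1$ and $Q_2$. Since $H^2(X,\OO_X)=0$, the bundles $L$ and $S$ extend to any deformation of $X$. Then the coordinates and the equations lift along every extension of Artinian bases. This proves versality.

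For the rest, it is enough to show that $S$ is intrinsic. Let $S'$ be the fiber class of another embedding, and put $m=L\cdot S\cdot S'$. The Hodge index inequality for $L$ and $S+S'$ gives $36m\leqslant 64$. Deforming $X$ to a smooth member, we see from \eqref{equation:even} that $m$ is even. So $m=0$, and the two fibrations coincide.
\end{proof}

Write $Q_1=x_0\ell_0+x_1\ell_1+e(x_0,x_1,y_0,y_1)$, where $\ell_0,\ell_1$ are linear forms in $u,v,w$. By Lemma~\ref{lemma:versal}, the dimension $r(X)$ of the span of $\ell_0,\ell_1$ is an invariant of $X$. We have $r(X_\Delta)=1$ and $r(X_R)=r(X'_\Delta)=2$. The 3-fold $X'_\Delta$ contains the singular curve of $\{Q_1=0\}$, while $X_R$ is disjoint from it. So the three kinds do not overlap.

\begin{lemma}
\label{lemma:iso}
For members of $U$, we have $X_R\cong X_{R'}$ if and only if $R$ and $R'$ are equivalent. The group $\mathrm{Aut}(X_R)$ is finite if and only if the stabilizer of $(R,p)$ is finite. For admissible quartics, $X_\Delta\cong X_{\Delta'}$ if and only if $[\Delta]=[\Delta']$ in $\mathfrak{D}$.
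\end{lemma}

\begin{proof}
An automorphism of the Cox ring that rescales $x_0u-x_1v$ preserves the subring generated by $x_0,x_1,y_0,y_1,u,v$. If it matches two equations of the form $w^2=\widetilde{R}$, it rescales $w$. So isomorphisms $X_R\to X_{R'}$ are the lifts of automorphisms of $Y$ that match the branch surfaces.

Similarly, an automorphism that rescales $x_0u-y_0x_1^2$ preserves the subring generated by $x_0,x_1,y_0,y_1,u$. If it matches two equations of the form $vw=G$, it preserves the span of $v,w$. So it matches the curves $\{G=0\}$ on the surface
$$
\Sigma=\{x_0u=y_0x_1^2\}\subset\FF(2,2,1).
$$
The substitution $(x_0,x_1,u)=(y_0,z,z^2)$ identifies $\Sigma$ with the blow up of $\PP^2$ at $p$ and $p'$. The curve $\{G=0\}$ is the pull back of $\{\Delta=0\}$ minus twice the exceptional curve over $p'$. It remains to note that the automorphisms of $\Sigma$ that preserve the pencil $|S|$ are those of $\PP^2$ that fix $p$ and $p'$.
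\end{proof}

\begin{lemma}
\label{lemma:necessary}
Every member $X$ of $U^K$ is one of the 3-folds listed in Theorem~\ref{theorem:semistable}. If $X$ is K-polystable, then $X\cong X_\Delta$, or $X\cong X_R$ with $R$ polystable.
\end{lemma}

\begin{proof}
On $T$, formula \eqref{equation:Phi} reads
$$
\Phi=46\,\wt(x_0x_1)+16\,\wt(y_0y_1)+50\,\wt(uvw)-60q_1-61q_2.
$$
For all the weights below, $\init(Q_1)$ is irreducible, so Lemma~\ref{lemma:DF} gives $\Phi\geqslant 0$.

\emph{Step 1: normal forms.} If $r(X)=0$, then $X$ is singular along the surface $\{x_0=x_1=Q_2=0\}$, which is impossible.

Let $r(X)=1$. Changing coordinates, we get $Q_1=x_0u-l(y_0,y_1)x_1^2$. As $Q_1$ is irreducible, we may take $l=y_0$. Suppose that the part of $Q_2$ that is quadratic in $v,w$ is degenerate, say a multiple of $v^2$. Then the weights $\wt(v)=-1$, $\wt(w)=-2$ give $\Phi\leqslant-150+122<0$. So this part is non-degenerate, and completing squares gives $X\cong X_\Delta$ for some $\Delta$.

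Let $r(X)=2$. We may assume that $Q_1=x_0u-x_1v$. If $Q_2$ contains $w^2$, then $X\cong X_R$ for some $R$. Otherwise, let $\ell$ be the coefficient of $w$ in $Q_2$. If $\ell$ involves neither $u$ nor $v$, the weights $\wt(x_0)=\wt(x_1)=1$, $\wt(w)=-1$ give $\Phi\leqslant 92-50-60<0$. So, acting by $\mathrm{GL}_2$ on $(x_0,x_1)$ and $(v,u)$, we may assume that $\ell-v$ involves only $x_0,x_1,y_0,y_1$. Taking $\ell$ as the new $v$, and changing $u$ and $w$, we get
$$
Q_1=x_0u-l(y_0,y_1)x_1^2-x_1v,\qquad Q_2=vw-G(x_0,x_1,y_0,y_1,u).
$$
If $l=0$, the weights $\wt(x_0)=\wt(v)=1$, $\wt(w)=-1$ give $\Phi\leqslant 46-60<0$. Thus $X\cong X'_\Delta$ for some $\Delta$. The weights $\wt(v)=1$, $\wt(w)=-1$ degenerate $X'_\Delta$ to $X_\Delta$ with $\Phi=0$. By Lemma~\ref{lemma:DF}, the 3-fold $X_\Delta$ is K-semistable and $X'_\Delta$ is not K-polystable.

\emph{Step 2: the 3-folds $X_R$.} Take even weights as in \eqref{equation:mu}. Give $u,v,w$ the weights $\xi_1+\zeta$, $\xi_0+\zeta$, $\frac{1}{2}\wt(R)$, and lift $R$ to $\widetilde{R}$ monomial by monomial. Then $q_1=\xi_0+\xi_1+\zeta$ and $q_2=\wt(R)$, so
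$$
\Phi=36(\xi_0+\xi_1)+16(\eta_0+\eta_1)+40\zeta-36\,\wt(R)=36\mu.
$$
Hence $R$ is semistable. In suitable coordinates, some weights with $\mu=0$ degenerate $R$ to a polystable form. If $X_R$ is K-polystable, then $R$ is equivalent to this form by Lemmas~\ref{lemma:DF} and \ref{lemma:iso}.

Let $R=R_{a,b}$. After replacing $v$ by $v+y_0x_1$, we have
$$
Q_1=x_0u-y_0x_1^2-x_1v,\qquad Q_2=w^2-v^2-x_1^2y_1^2-ax_1y_1u-bu^2.
$$
The weights $\wt(x_0)=\wt(y_0)=-1$ give $\Phi=-46-16+60<0$. So $R$ is not special.

\emph{Step 3: the 3-folds $X_\Delta$.} Here $\Delta\ne 0$, since $X_\Delta$ is irreducible. Take even weights $\eta_0,\eta_1,\zeta$ of $y_0,y_1,z$. Give $x_0,x_1,u$ the weights $\eta_0,\zeta,2\zeta$, give $v$ and $w$ the weight $\frac{1}{2}\wt(\Delta)$, and lift $\Delta$ to $G$ monomial by monomial. Then
$$
\Phi=2\eta_0+16\eta_1+26\zeta-11\,\wt(\Delta).
$$
By scaling, this is non-negative for all weights. If $y_1^2z^2$ is absent from $\Delta$, the weights $(1,-1,0)$ give $\Phi\leqslant-3$. If $y_1z^3$ and $z^4$ are both absent, the weights $(1,0,-1)$ give $\Phi\leqslant-2$. So we may bring $\Delta$ to the form \eqref{equation:normal-form} with $(a,b)\ne 0$. If all $c_i$ vanish, the weights $(-1,0,0)$ give $\Phi=-2$. Hence $\Delta$ is admissible.
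\end{proof}

To compare the three kinds, we consider the family
\begin{equation}
\label{equation:slice}
Q_1=x_0u-y_0x_1^2-x_1(\epsilon_1v+\epsilon_2w),\qquad Q_2=vw-G(x_0,x_1,y_0,y_1,u).
\end{equation}
Let $W$ be the affine space of all triples $(\epsilon_1,\epsilon_2,G)$, and let $\mathbf{G}$ be the group of graded automorphisms of the Cox ring of $T$.

\begin{lemma}
\label{lemma:slice}
The map $\mathbf{G}\times W\to V$ is smooth at all points with $\epsilon_2=0$.
\end{lemma}

\begin{proof}
First let $\epsilon_1=\epsilon_2=0$. Varying $u$ changes $Q_1$ by an arbitrary multiple of $x_0$. Varying $x_0$, $y_0$, $\epsilon_1$, $\epsilon_2$ gives the remaining monomials $x_1u$, $y_kx_1^2$, $x_1v$, $x_1w$. Varying $v$, $w$ and $G$ keeps $Q_1$ fixed and changes $Q_2$ arbitrarily. So the differential is surjective. Then it is also surjective for small $\epsilon_1$, and the scaling $(v,w)\mapsto(\lambda v,\lambda^{-1}w)$ gives the same for all $\epsilon_1$.
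\end{proof}

\subsection{The proof}

By Lemma~\ref{lemma:versal}, the morphism from $U^K$ to the K-moduli stack is smooth. Its image $\mathcal{M}$ is therefore a smooth irreducible open substack. By Theorem~\ref{theorem:scroll}, it is also closed. So its good moduli space $M$ is a normal connected component of the K-moduli space, and the points of $M$ are the K-polystable degenerations.

Using Lemmas~\ref{lemma:iso} and \ref{lemma:necessary}, we define a map $\rho\colon U^K\to\GIT$ by
$$
X_R\mapsto[R],\qquad X_\Delta\mapsto[R_{a,b}],\qquad X'_\Delta\mapsto[R_{a,b}],
$$
where $\Delta(0,y_1,z)$ is proportional to $z^2(y_1^2+ay_1z+bz^2)$. For $X'_\Delta$, we must check that $[R_{a,b}]$ only depends on the isomorphism class. This follows from the next lemma and the uniqueness of K-polystable degenerations, because $X'_\Delta$ degenerates to the K-semistable 3-fold $X_\Delta$.

\begin{lemma}
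\label{lemma:Delta}
If $X_\Delta$ is K-semistable for one admissible quartic, then it is K-polystable for all admissible quartics.
\end{lemma}

\begin{proof}
Let $\Delta_t$ be a family of admissible quartics over a pointed curve. Suppose that a K-semistable family has fibers $X_{\Delta_t}$ for $t\ne 0$, and let $X_0$ be its central fiber. We claim that $X_0\cong X_{\Delta_0}$.

Since $\mathcal{M}$ is closed, the family lifts to $U^K$ \'etale locally. By semicontinuity $r(X_0)\leqslant 1$, so $X_0\cong X_{\Delta'_0}$ with $\Delta'_0$ admissible by Lemma~\ref{lemma:necessary}. By Lemma~\ref{lemma:slice}, the family has the form \eqref{equation:slice} near $t=0$. Here $\epsilon_1=\epsilon_2=0$, because $r=1$ on all fibers. So the fibers are $X_{\Delta'_t}$ for a family of admissible quartics $\Delta'_t$. By Lemma~\ref{lemma:iso}, we have $[\Delta'_t]=[\Delta_t]$ for $t\ne 0$. As $\mathfrak{D}$ is separated, the claim follows.

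By assumption and openness, $X_\Delta$ is K-semistable for general $\Delta$. Any admissible $\Delta_0$ is a limit of general quartics $\Delta_t$. After a base change, the 3-folds $X_{\Delta_t}$ have a K-semistable limit, which is $X_{\Delta_0}$ by the claim. Now we apply the claim with constant $\Delta_t$ to the degeneration of $X_{\Delta_0}$ to a K-polystable 3-fold. This shows that $X_{\Delta_0}$ is K-polystable.
\end{proof}

\begin{lemma}
\label{lemma:morphism}
The map $\rho$ is a morphism, and it descends to $M$.
\end{lemma}

\begin{proof}
Near a point that defines $X_R$, the reduction to the normal form is regular in the parameters, so $\rho$ is regular there. By Lemma~\ref{lemma:slice}, it remains to consider the family \eqref{equation:slice} near a point with $\epsilon_2=0$ and $\Delta$ admissible. Choose $\epsilon$ with $\epsilon^2=-4\epsilon_1\epsilon_2$. We claim that
\begin{equation}
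\label{equation:rho}
\rho(\epsilon_1,\epsilon_2,G)=\big[(x_0z-x_1y_0)^2+G(\epsilon x_0,x_1,\epsilon y_0,y_1,x_1z)\big].
\end{equation}
For $\epsilon=0$, this is the definition of $\rho$. For $\epsilon\ne 0$, put $v'=(\epsilon_1v+\epsilon_2w)/\epsilon$ and $w'=(\epsilon_1v-\epsilon_2w)/\epsilon$, so that $vw=w'^2-v'^2$. After we replace $x_0,y_0$ by $\epsilon x_0,\epsilon y_0$, the equations become
$$
x_0u=x_1(v'+y_0x_1),\qquad w'^2=v'^2+G(\epsilon x_0,x_1,\epsilon y_0,y_1,u).
$$
This is $X_R$ for the form $R$ in \eqref{equation:rho}, which proves the claim.

By Lemma~\ref{lemma:special}, this form is stable near $\epsilon=0$. So the right hand side of \eqref{equation:rho} is regular in $(\epsilon,G)$. It is even in $\epsilon$, as we can change the signs of $x_0$ and $y_0$. Hence it is regular in $(\epsilon_1,\epsilon_2,G)$.

Finally, $\rho$ is constant on isomorphism classes and $\mathcal{M}$ is smooth. So $\rho$ descends to $\mathcal{M}$, and then to $M$.
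\end{proof}

\begin{proof}[Proof of Main Theorem and Theorem~\ref{theorem:semistable}]
By Theorem~\ref{theorem:scroll} and Lemma~\ref{lemma:necessary}, every K-semistable or K-polystable degeneration is in the corresponding list. Let us prove the converse.

The morphism $\rho\colon M\to\GIT$ is dominant and $M$ is projective, so $\rho$ is surjective. Let $R$ be polystable and not special. Then $[R]\notin Z$, so a point of $M$ over $[R]$ is $X_{R'}$ with $R'$ polystable and $[R']=[R]$. Then $R'$ is equivalent to $R$. Hence $X_R$ is K-polystable, and it is the only point over $[R]$.

Let $R$ be semistable and not special. It degenerates to a polystable form, which is not special by Lemma~\ref{lemma:special}. So $X_R$ is K-semistable by openness. The assertion on K-stability follows from Lemma~\ref{lemma:iso}. This proves (i).

We have seen that $\rho$ is bijective over the normal variety $\GIT\setminus Z$. So it is an isomorphism there, and $\dim M=17+2-11=8$. This proves (ii).

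By Lemmas~\ref{lemma:special} and \ref{lemma:necessary}, every point of $M$ over $Z$ is of the form $X_\Delta$. Such points exist, since $\rho$ is surjective. By Lemma~\ref{lemma:Delta}, all $X_\Delta$ with $\Delta$ admissible are K-polystable. Then the 3-folds $X'_\Delta$ are K-semistable by openness. By Lemma~\ref{lemma:iso}, the morphism $\mathfrak{D}\to\rho^{-1}(Z)$ is bijective, so it is the normalization. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary]
Suppose that the branch surface has at most ordinary double points. Special forms and forms of types 1, 5, 6 give non-isolated singularities. Forms of types 3, 4, 8 give a singular point whose quadratic part has rank at most $2$. So $X_R$ is K-stable unless $R$ has type 2 or 7.

These two types say that the branch surface cuts out a multiple ruling on a fiber of $\psi$. Conversely, a multiple ruling gives one of these types, because a ruling over $p$ lies in the branch surface only for type 5. The singular points on a multiple ruling are the zeros of the derivative with respect to $y$, which is a binary quadratic form on the ruling. A multiple zero is not an ordinary double point. So there are at least two singular points.

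The forms in row 7 of Table~\ref{table:types} define a linear system on $Y$. Its base locus consists of the ruling $\{x_1=y_1=0\}$ and the exceptional curve of the surface $\{x_1=0\}\cong\FF_1$. Along these curves, a general member is singular only at the two simple zeros just described, and both are ordinary double points. It is smooth elsewhere by Bertini's theorem. The corresponding $X_R$ is K-unstable by Lemma~\ref{lemma:types} and Main Theorem.

The last assertion holds for $X_R$ by Lemma~\ref{lemma:cA}. Along $\{x_0=x_1=u=0\}$, the 3-fold $X_\Delta$ is locally the hypersurface $x_0u=y_0x_1^2$. Elsewhere it is locally given by $vw=g$, where $g$ is a local equation of the curve $\{G=0\}$ on the smooth surface $\Sigma$. Since $\Delta$ is admissible, this curve has multiplicity at most $3$ at every point.
\end{proof}

\appendix

\section{Tables}
\label{section:tables}

\begin{table}[ht]
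\caption{Types of forms $R$}
\label{table:types}
\begin{tabular}{|c|l|c|c|c|}
\hline
Type & Absent monomials & Weights of $(x,y,z)$ & $\wt(R)\geqslant$ & $\mu\leqslant$\\
\hline\hline
1 & $1,y,z,y^2,yz,z^2$ & $(1,0,0)$ & $1$ & $0$\\
2 & $1,x,x^2,z,xz,x^2z$ & $(0,2,1)$ & $2$ & $0$\\
3 & $1,x,x^2,y,z,xz,z^2$ & $(1,2,1)$ & $3$ & $0$\\
4 & $1,x,y,z,xz,yz,z^2$ & $(2,2,1)$ & $4$ & $0$\\
\hline
5 & $z^2,xz^2,x^2z^2$ & $(0,0,-1)$ & $-1$ & $-1/9$\\
6 & $z,yz,z^2,xz^2$ & $(1,0,-1)$ & $0$ & $-1/9$\\
7 & $1,x,z,xz,z^2,xz^2$ & $(1,2,0)$ & $2$ & $-1/9$\\
8 & $1,x,x^2,y,xy,x^2y,y^2,z,xz,yz$ & $(2,3,4)$ & $8$ & $-2/9$\\
\hline
9 & $1,x,x^2,y,xy,x^2y,z,xz,x^2z$ & $(0,1,1)$ & $2$ & $-4/9$\\
10 & $1,x,x^2,y,xy,z,xz,x^2z,z^2$ & $(1,3,2)$ & $5$ & $-4/9$\\
11 & $1,x,y,xy,y^2,z,xz,yz,z^2$ & $(2,1,1)$ & $4$ & $-4/9$\\
12 & $1,x,x^2,y,xy,z,xz,yz,z^2$ & $(2,3,2)$ & $6$ & $-4/9$\\
\hline
\end{tabular}
\end{table}

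\begin{table}[ht]
\caption{Destabilizing weights for general complete intersections in $\FF(d)$}
\label{table:scrolls}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Row & $d$ & $(b_1,b_2)$ & $(\omega_1,\ldots,\omega_5)$ & $(q_1,q_2)$ & $\Phi$\\
\hline\hline
1 & $(2,2,2,1,0)$ & $(3,2)$ & $(0,0,1,0,-1)$ & $(0,0)$ & $-8$\\
2 & $(2,2,2,1,0)$ & $(4,1)$ & $(0,0,0,1,-1)$ & $(0,0)$ & $-4$\\
3 & $(3,2,1,1,0)$ & $(4,1)$ & $(0,0,0,1,-1)$ & $(0,0)$ & $-4$\\
4 & $(3,2,2,0,0)$ & $(3,2)$ & $(0,0,1,0,-1)$ & $(0,0)$ & $-8$\\
5 & $(4,2,1,0,0)$ & $(4,1)$ & $(0,0,1,0,-1)$ & $(0,0)$ & $-4$\\
\hline
6 & $(3,2,2,0,0)$ & $(4,1)$ & $(1,1,1,0,0)$ & $(2,1)$ & $-46$\\
7 & $(3,3,1,0,0)$ & $(4,1)$ & $(1,1,1,0,0)$ & $(2,1)$ & $-46$\\
8 & $(3,3,1,0,0)$ & $(3,2)$ & $(2,2,1,0,0)$ & $(2,2)$ & $-24$\\
9 & $(4,2,1,0,0)$ & $(3,2)$ & $(3,2,1,0,0)$ & $(3,2)$ & $-46$\\
\hline
\end{tabular}
\end{table}

\clearpage

\end{document}
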